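\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\RR{\mathbb R}
\newcommand\PP{\mathbf P}
\newcommand\EE{\mathbf E}
\newcommand\II{\mathbf 1}
\newcommand\dd{\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cR{\mathcal R}
\newcommand\su{\mathsf u}
\newcommand\sn{\mathsf n}
\DeclareMathOperator{\re}{Re}

\title{\scshape Self-similar growth-fragmentations\\ at the threshold of explosion}
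\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A self-similar growth-fragmentation with index $\alpha>0$ and no positive jumps explodes when its cumulant function $\kappa$ is everywhere positive, and does not explode otherwise. We study the transition between the two regimes. In the critical case, where $\kappa$ has a double root $\omega$, we show that the largest fragment at time $t$ is of order
$t^{-1/(\alpha+\omega)}(\log t)^{-(\alpha+2\omega)/(\alpha+\omega)^2}$.
On this scale the fragments converge to a decorated Poisson process, dilated by a power of the limit of the derivative martingale. We then raise the growth rate by $\eps$ and prove that the explosion time, divided by $\exp\bigl(\alpha\pi\sqrt{\kappa''(\omega)/(2\omega\eps)}\bigr)$, converges in law as $\eps\to0^+$. Both results come from one exact functional equation, evaluated at the double root in the first case and at a complex root in the second.

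\medskip\noindent\textit{Keywords:} growth-fragmentation, self-similarity, extremal process, derivative martingale, explosion.
\end{abstract}

\section{Introduction}
In a self-similar fragmentation with index $\alpha>0$, a fragment of size $x$ breaks at a rate proportional to $x^\alpha$. Large pieces therefore catch up with small ones, and the sizes tend to equalize. Filippov~\cite{Fil} identified $t^{-1/\alpha}$ as the typical size at time $t$, and Bertoin~\cite{Ber03} proved that the largest fragment has the same exponent. The logarithmic corrections were found by Dyszewski, Gantert, Johnston, Prochno and Schmid~\cite{DGJPS} for splitting into equal parts, and by Dyszewski, Johnston, Palau and Prochno~\cite{DJPP} for a large class of dislocation measures.

The growth-fragmentations of Bertoin~\cite{Ber17} let the fragments, now called cells, grow between two divisions. They arise in particular from random planar maps~\cite{BBCK}. Growth brings a phase transition that pure fragmentations do not have, governed by a convex function $\kappa$, the cumulant. If $\kappa$ takes a nonpositive value, the cells can be ranked at all times~\cite{Ber17}. If $\kappa>0$, Bertoin and Stephenson~\cite{BS} proved that infinitely many macroscopic cells appear in finite time; see also~\cite{BW}.

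Dadoun~\cite{Dad} asked what happens to the classical limit theorems in the presence of growth. For $\alpha=0$ he obtained the limit law of the largest fragment, with the correction $\frac32\log t$ familiar from Bramson~\cite{Bra} and A\"id\'ekon~\cite{Aid}. For $\alpha>0$ he worked under the Malthusian hypotheses, which require two distinct roots of $\kappa$. The critical case, in which the roots merge, was left aside there and in the monograph~\cite{BCR}. Curien, Hu and Qian~\cite{CHQ} recently took it up for negative indices (in our sign convention). Building on~\cite{AHS}, they constructed the compact genealogical tree and its natural measures. For $\alpha>0$, we know of no earlier result on the extremes of a critical system, or on the time that a barely supercritical one needs to explode.

We answer these two questions. Suppose that $\kappa(\omega)=\kappa'(\omega)=0$. Theorem~\ref{thm:main} gives the limit of the point process of the largest cells. In particular, on survival, the largest size $X_1(t)$ satisfies
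\begin{equation}\label{eq:intro}
\log X_1(t)=-\frac{1}{\alpha+\omega}\log t-\frac{\alpha+2\omega}{(\alpha+\omega)^2}\log\log t+O_{\PP}(1),
\end{equation}
and the last term converges in law. The second coefficient plays the role of Bramson's $3/2$. It comes from a persistence exponent, $\omega/(\alpha+\omega)$, which varies continuously with the parameters. Next, let $\zeta_\eps$ be the time at which the sizes blow up when the growth rate is raised by $\eps$. Theorem~\ref{thm:expl} states that
\[
\exp\Bigl(-\alpha\pi\sqrt{\kappa''(\omega)/(2\omega\eps)}\Bigr)\,\zeta_\eps
\]
has a nondegenerate limit law. The lifetime of the system thus has an essential singularity at the transition. Both theorems hold for all cell processes without positive jumps, which is the setting of~\cite{Ber17}, provided that $\kappa$ is finite around $\omega$. The division rate may be infinite and no non-lattice assumption is needed. We do not treat positive jumps.

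Our method is analytic. The Laplace functional of the cells solves a nonlinear equation of Fisher--KPP type whose clock depends exponentially on the position. After a Laplace transform in time and in the logarithm of the size, it becomes an exact difference equation in which the main unknown is multiplied by $\kappa$. Each root of $\kappa$ then yields a conservation law. Locating a front through an identity of this kind is an idea of Berestycki, Brunet and Derrida~\cite{BBD} for the usual Fisher--KPP equation. The half-period of a complex root as the source of a scale $\eps^{-1/2}$ goes back to Brunet and Derrida~\cite{BD}, and appears rigorously for killed branching processes in~\cite{GHS,BBS}.

Section~\ref{sec:tools} derives the functional equation and the tools shared by the two problems. Section~\ref{sec:crit} deals with the critical case and Section~\ref{sec:expl} with the explosion time. These two sections are independent of each other.

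\section{Self-similar growth-fragmentations}\label{sec:tools}
\subsection{Prerequisites}
Fix $\alpha>0$. Let $\xi$ be a possibly killed L\'evy process without positive jumps, with Laplace exponent
\[
\Psi(q)=-\mathsf k+\tfrac12\sigma_0^2q^2+bq+\int_{(-\infty,0)}\bigl(e^{qy}-1+q(1-e^y)\bigr)\Lambda(\dd y),\qquad\Lambda\ne0 .
\]
The logarithm $Y$ of the size of a cell is given by Lamperti's time change:
\[
Y(\cA(r))=\xi(r),\qquad \cA(r):=\int_0^re^{-\alpha\xi(r')}\dd r'.
\]
All functions are taken to vanish at the cemetery point. When $Y$ jumps from $x$ to $x+y$, a daughter is born with log-size $x+\bar y$, where $\bar y:=\log(1-e^y)$. Daughters evolve independently according to the same rules. We write $\PP_x$ for the law of the system started from one cell, Eve, with \emph{log-size} $x$, and $\PP:=\PP_0$. The sizes of the cells alive at time $t$ form the family $\mathbf X(t)$, ranked as $X_1(t)\ge X_2(t)\ge\cdots$ when this is possible. Self-similarity means that
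\begin{equation}\label{eq:scal}
(\mathbf X(t))_{t\ge0}\text{ under }\PP_{x+y}\text{ has the law of }(e^y\mathbf X(e^{\alpha y}t))_{t\ge0}\text{ under }\PP_x .
\end{equation}
The cumulant is $\kappa:=\Psi+\beta$, where $\beta(q):=\int e^{q\bar y}\Lambda(\dd y)$. Our standing assumption is that
\begin{equation}\label{eq:C}
\kappa\text{ is finite in a neighborhood of some }\omega>0,\quad\text{and}\quad\kappa(\omega)=\kappa'(\omega)=0.
\end{equation}
Whenever $\kappa(q)/q$ has a minimum inside the domain of $\kappa$, exactly one value of the growth rate $b$ gives~\eqref{eq:C}. We set
\[
\sigma^2:=\kappa''(\omega),\qquad \gamma:=\frac{\omega}{\alpha+\omega}.
\]
Since $\Psi(\omega)=-\beta(\omega)<0$, we may fix $q_1>\omega$ with $\Psi<0$ on $(0,q_1]$. We also fix $q_0<\omega$ such that $q_0>\max(\omega/2,\omega-\alpha)$ and $\kappa$ is finite around $q_0$.

Comparing second derivatives shows that
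\[
\kappa(\omega+z)=\tfrac12\sigma_0^2z^2+\int_{(-\infty,0)}(e^{zy}-1-zy)\,\Pi(\dd y),
\]
where $\Pi\neq0$ is the sum of $e^{\omega y}\Lambda(\dd y)$ and the image of $e^{\omega\bar y}\Lambda(\dd y)$ by $y\mapsto\bar y$. This has four consequences. First, $\sigma^2>0$ and $\kappa>0$ on $[q_0,\infty)\setminus\{\omega\}$. Second, $\kappa(\omega+z)/z^2$ is non-increasing in $z>0$. Third, $\kappa(\omega+iz)\ne0$ for real $z\ne0$: if the real part vanishes, then the imaginary part equals $-z\int y\,\Pi(\dd y)\ne0$. Fourth, $\Psi(q)\to\infty$ as $q\to\infty$, so $\xi$ reaches any higher level with positive probability.

We shall also consider the \emph{$\eps$-system}, driven by $\xi(r)+\eps r$. Its exponents are $\Psi_\eps(q)=\Psi(q)+\eps q$ and $\kappa_\eps(q)=\kappa(q)+\eps q$. We always take $\eps\ge0$ small enough that $\Psi_\eps(q_1)\le\Psi(q_1)/2$.

For a cell $\su$, let $|\su|$, $\chi_\su$ and $b_\su$ be its generation, its size at birth and its birth time. Let $\cG_n$ be the $\sigma$-field generated by the trajectories of the cells with $|\su|<n$. The variables $\log\chi_\su$ form a branching random walk. By the compensation formula,
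\[
m_\eps(q):=\EE\sum_{|\su|=1}\chi_\su^q=1-\frac{\kappa_\eps(q)}{\Psi_\eps(q)},\qquad q_0\le q\le q_1 .
\]
For $\eps=0$ this walk is in the boundary case, with finite variance. By~\cite{Big} and \cite[Theorem~5.1]{BK04} (see also \cite[Section~1]{Che}), we then have $\PP$-almost surely
\begin{equation}\label{eq:D}
\sum_{|\su|=n}\chi_\su^\omega\longrightarrow0,\qquad
\sum_{|\su|=n}\chi_\su^\omega\log\frac1{\chi_\su}\longrightarrow D\in[0,\infty).
\end{equation}
Moreover $D=\sum_{|\su|=n}\chi_\su^\omega D_\su$, where the $D_\su$ are independent copies of $D$, independent of $\cG_n$. The probability $\PP(D=0)$ is either $1$ or $1-\PP(S)$, where $S$ is the event that no generation is empty. Note that $\PP(S)=1$ if $\mathsf k=0$. The letter $D$ always refers to the critical system, and we put
\[
V(y):=1-\EE\bigl[e^{-yD}\bigr],\qquad y\ge0 .
\]
Finally, \cite[Theorem~2]{Ber17} gives $\EE_x\sum_iX_i^\omega(t)\le e^{\omega x}$ when $\eps=0$. The next bound holds for every $\eps$.

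\begin{lemma}\label{lem:apriori}
For $q\ge q_0$, $x,h\in\RR$ and $s\ge0$, in the $\eps$-system,
\[
\PP_x\bigl(\text{some cell reaches the size $e^h$ during }[0,s]\bigr)\le g(x,s):=\exp\bigl(q(x-h)+\kappa_\eps(q)e^{\alpha h}s\bigr).
\]
\end{lemma}
\begin{proof}
We may suppose $x<h$. Let $\tau$ be the time at which Eve reaches $e^h$, and $\bar Y(r)$ the log-size of her daughter born at time $r$, if there is one. Before $\tau\wedge s$, the nonnegative process
$g(Y(r),s-r)+\sum_{r'\le r}g(\bar Y(r'),s-r')$
has drift $\kappa_\eps(q)(e^{\alpha Y(r)}-e^{\alpha h})g(Y(r),s-r)\le0$. Stopped at $\tau\wedge s$, it is therefore a supermartingale. Let $p_n(x,s)$ be the probability in the statement, restricted to generations less than $n$. Then $p_0=0$ and
\[
p_{n+1}(x,s)\le\PP_x(\tau\le s)+\EE_x\sum_{r\le\tau\wedge s}p_n(\bar Y(r),s-r).
\]
Since $g(h,\cdot)\ge1$, we get $p_n\le g$ by induction.
\end{proof}

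\subsection{A functional equation}
We study a function $u(x,s)$ of $x\in\RR$ and $s>0$ in two situations.
\begin{itemize}
\item[(A)] Here $\eps=0$. The function $f\colon\RR\to[0,\infty]$ is non-decreasing, vanishes on $(-\infty,0)$ and is not identically zero. We set $u_0:=1-e^{-f}$ and
\[u(x,s):=1-\EE_x\exp\Bigl(-\sum_if(\log X_i(s))\Bigr).\]
Note that $u(x,s)\le e^{\omega x}\sup u_0$.
\item[(B)] Here $\eps>0$ and $u_0:=0$. We let $u(x,s)$ be the $\PP_x$-probability that the sizes attained by the cells during $[0,s]$ are unbounded.
\end{itemize}
In both cases $u(x,s)$ is the probability of an event, which we call \emph{success}. In case (A), mark each cell alive at time $s$ independently, with probability $u_0$ of its log-size; success means that some cell is marked. By~\eqref{eq:scal},
\begin{equation}\label{eq:mono}
u(x+y,s)\ge u(x,se^{\alpha y}),\qquad y\ge0,
\end{equation}
with equality in case (B).

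The absence of positive jumps gives a second monotonicity. It will turn averaged estimates into pointwise ones.

\begin{lemma}\label{lem:harnack}
There exist $c,t_0>0$, independent of $f$ and $\eps$, with the following property. If $s'\le s$ and $t_0\le t':=s'e^{\alpha x'}\le t:=se^{\alpha x}$, then
$u(x',s')\ge(t'/t)^c\,u(x,s)$.
\end{lemma}
\begin{proof}
Under $\PP_{x'}$, the process $(s'-r)e^{\alpha Y(r)}$ starts from $t'$ and has no positive jumps. Let $\tau$ be its hitting time of $t$. On $\{\tau<\infty\}$ we have $Y(\tau)\ge x$, because $s'-\tau\le s$. Hence~\eqref{eq:mono} gives $u(Y(\tau),s'-\tau)\ge u(x,s)$. By the strong Markov property, $u(x',s')\ge p(t',t)u(x,s)$, where
\[
p(t',t):=\PP_{x'}(\tau<\infty)=\PP\bigl(\exists r\ge0\colon(1-\cA(r)/t')e^{\alpha\xi(r)}\ge t/t'\bigr).
\]
This quantity increases with $\eps$, so we may take $\eps=0$. It increases with $t'$ when $t/t'$ is fixed, and it decreases with $t$. Also $p(t',t'')=p(t',t)p(t,t'')$ for $t'\le t\le t''$. Choose $t_0$ so large that $p(t_0/e,t_0)=:e^{-c}$ is positive. Cutting $[t_0/e,t_0]$ geometrically into $n$ pieces, we find $p(t',t'e^{1/n})^n\ge e^{-c}$ for $t'\ge t_0$. Thus $p(t',t'e^{k/n})\ge e^{-ck/n}$ for all $k,n\ge1$, and the claim follows.
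\end{proof}

Set $t_1:=e^2t_0$. Averaging the lemma over $s'\in[s/e,s]$ and $x'\in[x-1/\alpha,x]$ gives, for $0\le q\le\omega+\alpha$,
\begin{equation}\label{eq:point}
u(x,s)\le\frac{Ce^{qx}}{s}\int_{s/e}^s\int_\RR e^{-qx'}u(x',s')\,\dd x'\dd s'\qquad\text{if }se^{\alpha x}\ge t_1 .
\end{equation}
Here and below, $C$ is a finite constant which may change from line to line.

For measurable $v\colon\RR\to[0,1]$, define $\cL v(q):=\int e^{-qx}v(x)\dd x$ and
\[
Qv(x):=\int v(x+\bar y)\,v(x+y)\,\Lambda(\dd y),\qquad Bv(x):=\int v(x+\bar y)\bigl(1-v(x+y)\bigr)\Lambda(\dd y).
\]
By Fubini's theorem, $\cL Qv+\cL Bv=\beta\,\cL v$. The same computation shows that, for $p\ge0$,
\begin{equation}\label{eq:Q}
v(x)\le C'e^{px}\text{ for all }x\quad\Longrightarrow\quad\cL Qv(q+p)\le C'\beta(q)\,\cL v(q).
\end{equation}
We also need the potential operator $\cR g(x):=\EE_x\int_0^\infty g(\xi(r))\dd r$. It satisfies $\cL\cR g(q)=-\cL g(q)/\Psi_\eps(q)$ for $g\ge0$ and $0<q\le q_1$. For $\lambda>0$, put
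\[
U_\lambda(q):=\int_0^\infty e^{-\lambda s}\cL[u(\cdot,s)](q)\,\dd s,\qquad
N_\lambda(q):=\int_0^\infty e^{-\lambda s}\cL Q[u(\cdot,s)](q)\,\dd s,\qquad I:=\cL u_0 .
\]

\begin{proposition}\label{pro:eq}
In both cases, these integrals converge absolutely for $\re q\ge q_0$, and
\begin{equation}\label{eq:star}
\lambda U_\lambda(q+\alpha)=\kappa_\eps(q)U_\lambda(q)-N_\lambda(q)+I(q+\alpha).
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:apriori} and $m_\eps(\omega)<\infty$, only finitely many daughters of Eve have a progeny that reaches the size $1$ before time $s$. So the system succeeds if and only if Eve is marked or the progeny of one of her daughters succeeds, and finitely many of these do. Decomposing according to the last successful daughter,
\[
u(x,s)=\EE_xu_0(Y(s))+\EE_x\sum_{r\le s}u(\bar Y(r),s-r)\bigl(1-u(Y(r),s-r)\bigr).
\]
Let $\hat u(x):=\int_0^\infty e^{-\lambda s}u(x,s)\dd s$. The compensation formula and the time change yield
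\[
\hat u(x)=\EE_x\int_0^\infty e^{-\lambda\cA(r)}g(\xi(r))\dd r,\qquad g(x):=e^{-\alpha x}u_0(x)+\int_0^\infty e^{-\lambda s}B[u(\cdot,s)](x)\dd s .
\]
Now $1=e^{-\lambda\cA(r)}+\int_0^r\lambda e^{-\alpha\xi(r')}e^{-\lambda(\cA(r)-\cA(r'))}\dd r'$. By the Markov property, this gives
$\cR g=\hat u+\cR(\lambda e^{-\alpha\cdot}\hat u)$, an identity between nonnegative functions. Applying $\cL$, we obtain~\eqref{eq:star} for every $q\in[q_0,q_1]$ such that $U_\lambda(q)<\infty$.

In case (B) we have $u(x,s)=u(x+\alpha^{-1}\log s,1)$, so Lemma~\ref{lem:apriori} shows that $U_\lambda$ is finite on $(0,\infty)$. In case (A), the bound $u\le1\wedge e^{\omega x}$ shows that $U_\lambda$ is finite on $(0,\omega)$, and then~\eqref{eq:star} shows that it is finite on $(0,\omega+\alpha)$. Suppose that its abscissa of convergence $q^*$ is finite. Since $N_\lambda\le\beta U_\lambda$, the right-hand side of~\eqref{eq:star} is holomorphic for $q_0<\re q<q^*$. It continues $U_\lambda$ across $q^*$. This contradicts Landau's theorem, by which the Laplace transform of a positive measure is singular at its abscissa of convergence. So $q^*=\infty$, and~\eqref{eq:star} extends by analytic continuation.
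\end{proof}

\subsection{Limits of solutions}
We shall look at $u$ in two regions. Among the smallest relevant sizes, the term $N_\lambda$ is negligible, and the following variant of the Bohr--Mollerup theorem applies (compare~\cite{Web}).

\begin{lemma}\label{lem:BM}
Let $G_n$ be two-sided Laplace transforms of positive measures, finite on $(0,\infty)$, with $G_n(\alpha)=1$. Suppose that for every $z>0$,
\[G_n(z+\alpha)-\Phi_n(z)G_n(z)\to0,\qquad\text{where }\Phi_n(z)\to\Phi(z):=\kappa(\omega+z).\]
Then $G_n$ is eventually bounded on each compact subset of $\{\re z>0\}$. Moreover $G_n'(\alpha)\to c_*$, a real constant that depends only on $\kappa$ and $\alpha$.
\end{lemma}
\begin{proof}
The sequence is bounded at the points $k\alpha$, $k\ge1$, by induction. It is bounded between them by log-convexity, on $(0,\alpha)$ by the equation, and off the real axis because $|G_n(z)|\le G_n(\re z)$. Any limit point $G$ is positive and log-convex on $(0,\infty)$, with $G(z+\alpha)=\Phi(z)G(z)$. So for $k\ge2$,
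\[
\frac{\log\Phi((k-1)\alpha)}\alpha\le\frac{G'}{G}(k\alpha)=G'(\alpha)+\sum_{j=1}^{k-1}\frac{\Phi'}{\Phi}(j\alpha)\le\frac{\log\Phi(k\alpha)}\alpha .
\]
As $\Phi(z)/z^2$ is non-increasing, the gap between the two bounds tends to $0$. This determines $G'(\alpha)$.
\end{proof}

Near the front, where $u$ is of order one, it is the left-hand side of~\eqref{eq:star} that disappears. The next lemma provides compactness there. In it, $v_n$ are measurable functions from $\RR\times(0,\infty)$ to $[0,1]$, and $\nu$ is a finite measure on $(0,\infty)$. We write $\cL_\nu v(q):=\int\cL[v(\cdot,s)](q)\,\nu(\dd s)$, and $Q$ acts on the first variable.

\begin{lemma}\label{lem:comp}\leavevmode
\begin{enumerate}
\item[(i)] Suppose that for every $q\in[q_0,\omega)$, $\cL_\nu v_n(q)$ is finite and
$\kappa_n(q)\cL_\nu v_n(q)-\cL_\nu Qv_n(q)\to0$, where $\kappa_n(q)\to\kappa(q)$. Suppose also that $\cL_\nu Qv_n(\omega_n)$ is bounded for some $\omega_n\to\omega$. Then $\cL_\nu v_n(q)$ is bounded for every $q\in[q_0,\omega)$.
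\item[(ii)] Suppose that $\cL_\nu v_n(q)$ is bounded for every $q\in[q_0,\omega)$, and that $v_n\to v$ a.e.\ for $\dd x\,\nu(\dd s)$. Then $\cL_\nu v_n\to\cL_\nu v$ and $\cL_\nu Qv_n\to\cL_\nu Qv$ on $(q_0,\omega)$. If moreover $\cL_\nu Qv_n(q')$ is bounded for some $q'>\omega$, then $\cL_\nu Qv(q')<\infty$, and the second convergence holds locally uniformly on $\{q_0<\re q<q'\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix $q\in(q_0,\omega)$. Using $v_n\le1$ for $x>0$, we have $\cL_\nu v_n(q_0)\le C+\cL_\nu v_n(q)$. Hence $\cL_\nu Qv_n(q_0)\le C(1+\cL_\nu v_n(q))$. By H\"older's inequality between $q_0$ and $\omega_n$, there is $\vartheta<1$ such that, for large $n$,
\[
\cL_\nu v_n(q)\le C\bigl(1+\cL_\nu Qv_n(q)\bigr)\le C\bigl(1+\cL_\nu v_n(q)\bigr)^{\vartheta}.
\]
This gives the bound at $q$, and therefore at $q_0$.

(ii) For $q\in(q_0,\omega)$, the bounds on both sides of $q$ show that $e^{-qx}v_n\to e^{-qx}v$ in $L^1(\dd x\,\nu(\dd s))$. Moreover
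\[
\cL_\nu Qv_n(q)=\int e^{q\bar y}\Lambda(\dd y)\iint e^{-qx}v_n(x,s)\,v_n(x+y-\bar y,s)\,\dd x\,\nu(\dd s).
\]
The outer measure is finite and the last factor is at most $1$, so we may pass to the limit. The final assertion follows from Fatou's lemma and Vitali's theorem.
\end{proof}

It remains to identify the limits. They are fixed points of a smoothing transform. Monotone fixed points are classified in~\cite{BK05,ABM}, but ours are not known in advance to be monotone. We argue as is done for travelling waves in~\cite{CC}, using Delange's extension of Ikehara's theorem~\cite{Del}, in the following form. \emph{Let $F\ge0$ be non-decreasing on $[0,\infty)$, with a Laplace transform that converges for $\re p>p_0>0$. Suppose that the transform is holomorphic on the line $\re p=p_0$, except for a double pole at $p_0$ with leading coefficient $A>0$. Then $F(k)\sim Ake^{p_0k}$ as $k\to\infty$.}

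\begin{proposition}\label{pro:liou}
Let $v\colon\RR\to[0,1]$ be measurable. Suppose that $\kappa\,\cL v=\cL Qv<\infty$ on $(q_0,\omega)$, and that $\cL Qv(q')<\infty$ for some $q'>\omega$. Then
\[
v(x)=V(Ae^{\omega x})\quad\text{for a.e. }x,\qquad\text{where }A:=\frac{2}{\sigma^2}\cL Qv(\omega).
\]
\end{proposition}
\begin{proof}
If $A=0$ then $\cL v=0$, so assume $A>0$. We work with the critical system. The hypothesis reads $-\Psi\,\cL v=\cL Bv$, that is $v=\cR Bv$ a.e. If $\xi$ jumps by $y$ at time $r$, let $p_r:=v(\xi(r-)+\bar y)$, and let $\pi_r:=\prod_{r'<r}(1-p_{r'})$. By the compensation formula, for a.e.\ $x$,
\[
v(x)=\EE_x\sum_rp_r\bigl(1-v(\xi(r))\bigr),\qquad\EE_x\sum_rp_r<\infty .
\]
By Fubini's theorem, for a.e.\ $x$ the countably many points at which we evaluate $v$ almost surely avoid any given null set. Insert $1=\pi_r+\sum_{r'<r}p_{r'}\pi_{r'}$ in the first sum and apply the Markov property at $r'$. For a.e.\ $x$, we get
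\begin{align*}
v(x)&=\EE_x\sum_rp_r\pi_r\bigl(1-v(\xi(r))\bigr)+\EE_x\sum_{r'}p_{r'}\pi_{r'}\,v(\xi(r'))\\
&=\EE_x\sum_rp_r\pi_r=1-\EE_x\prod_{|\su|=1}\bigl(1-v(\log\chi_\su)\bigr)=:v^*(x).
\end{align*}
Let $c'>\omega$ be the largest root of $\Psi$. The process $\xi$ climbs by $y>0$ with probability $e^{-c'y}$, and it does so continuously \cite[Chapter~3]{Kyp}. Hence $v^*(x)\ge e^{-c'y}v^*(x+y)$ for all $x$. In other words, $F(k):=e^{c'k}v^*(-k)$ is non-decreasing. Its Laplace transform at $p=c'-q$ is
\[
\frac{\cL Qv(q)}{\kappa(q)}-\int_0^\infty e^{-qx}v(x)\dd x .
\]
The only zero of $\kappa$ on $\{\re q=\omega\}$ is the double zero $\omega$. Delange's theorem therefore gives $v^*(x)\sim A|x|e^{\omega x}$ as $x\to-\infty$. Finally, iterating $v=v^*$, we have for a.e.\ $x$ and every $n$,
\[
1-v(x)=\EE\prod_{|\su|=n}\bigl(1-v^*(x+\log\chi_\su)\bigr).
\]
By~\eqref{eq:D}, $\max_{|\su|=n}\chi_\su\to0$ and the product converges almost surely to $\exp(-Ae^{\omega x}D)$.
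\end{proof}

\section{The critical case}\label{sec:crit}
\subsection{Asymptotic behavior of the largest fragments}
In this section $\eps=0$. For $t>1$, let
\[
\ell_t:=\bigl(t\,(\log t)^{1+\gamma}\bigr)^{-1/(\alpha+\omega)}=t^{-\frac1{\alpha+\omega}}(\log t)^{-\frac{\alpha+2\omega}{(\alpha+\omega)^2}} .
\]

\begin{theorem}\label{thm:main}
Suppose~\eqref{eq:C} and $\alpha>0$. Then $D>0$ almost surely on $S$, and there is a constant $C_1\in(0,\infty)$ such that the following holds.
\begin{enumerate}
\item[(i)] For every $z>0$,
\[\lim_{t\to\infty}\PP\bigl(X_1(t)\le z\ell_t\bigr)=\EE\bigl[\exp(-C_1Dz^{-\alpha-\omega})\bigr].\]
\item[(ii)] Jointly with $D$, the point process $\mathcal E_t:=\sum_i\delta_{X_i(t)/\ell_t}$ converges in law, for the vague topology on $(0,\infty]$, to
\[\sum_{k,j}\delta_{D^{1/(\alpha+\omega)}P_k\Delta_{k,j}} .\]
Here $(P_k)$ is a Poisson process on $(0,\infty)$ with intensity $C_1(\alpha+\omega)z^{-\alpha-\omega-1}\dd z$. The families $(\Delta_{k,j})_j$ are i.i.d.\ point processes on $(0,1]$ with largest atom $1$. These families, $(P_k)$ and $D$ are independent.
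\end{enumerate}
In particular, \eqref{eq:intro} holds conditionally on $S$.
\end{theorem}

\begin{example}
Let a cell of size $x$ split at rate $x$ at a uniform point, and grow at speed $gx^2$. Then $\alpha=1$ and $\kappa(q)=gq-(q-1)/(q+1)$. The critical value is $g=3-2\sqrt2$, for which $\omega=1+\sqrt2$. The largest cell is then of order $t^{-(1-1/\sqrt2)}(\log t)^{-1/2}$.
\end{example}

\begin{remark}
When $\kappa$ has two distinct roots, \cite[Section~3.3]{Dad} states that $\log X_1(t)/\log t$ tends to $-1/\alpha$. That setting is disjoint from ours and we make no use of the statement. Its upper bound applies the branching property along the ancestry of the largest cell. This lineage is selected by looking into the future, and we were unable to justify that step.
\end{remark}

Here is a heuristic for the exponent $\gamma$; it plays no part in the proof. Follow the ancestry of a large cell backward in time, measuring log-sizes relative to that cell. After tilting by $\omega$, this is a time-changed centered L\'evy process. When a time $s=e^r$ has elapsed, its minimum is about $-r/\alpha$. It should also stay below $r/\omega$, since a bigger ancestor is likely to have many large descendants at the final time. By the gambler's ruin formula, it violates this constraint at rate $\alpha^{-1}/(r/\alpha+r/\omega)=\gamma/r$, and so survives with probability $r^{-\gamma}$. A further factor $1/r$ accounts for the initial descent from Eve.

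\subsection{Decay of the mass}
We work in case (A), with $u_0\le e^{-a}$ for some $a\ge0$. The value $a=0$ is always allowed; large values will serve to show that a certain limit is positive. In this subsection, the constants depend neither on $f$ nor on $a$. For $0<\lambda\le1$, set
\[
G_\lambda(z):=\lambda^{z/\alpha}U_\lambda(\omega+z),\qquad M(\lambda):=G_\lambda(\alpha),\qquad\sn(\dd x,\dd s):=e^{-\omega x}Q[u(\cdot,s)](x)\,\dd x\,\dd s .
\]
We call $M$ the mass and $\sn$ the absorption measure. Evaluating~\eqref{eq:star} and its derivative at the double root gives two conservation laws. With $r:=\log(1/\lambda)$, they read
\begin{align}
M(\lambda)&=I(\omega+\alpha)-\int e^{-\lambda s}\,\dd\sn,\label{eq:law1}\\
\frac r\alpha M(\lambda)+G_\lambda'(\alpha)&=I'(\omega+\alpha)+\int xe^{-\lambda s}\,\dd\sn.\label{eq:law2}
\end{align}
In particular $M(\lambda)$ and the total mass of $\sn$ are at most $I(\omega+\alpha)\le Ce^{-a}$.

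\begin{lemma}\label{lem:G}
We have $G_\lambda(z)\le Ce^{-a}z^{-2}$ for $0<z\le2\alpha$, and $|G_\lambda'(\alpha)|\le Ce^{-a}$. For each $z>0$ there is $\eta>0$ such that
$G_\lambda(z+\alpha)=\kappa(\omega+z)G_\lambda(z)+O(\lambda^\eta)$ as $\lambda\to0^+$.
\end{lemma}
\begin{proof}
By~\eqref{eq:star},
\[
G_\lambda(z+\alpha)=\kappa(\omega+z)G_\lambda(z)-\lambda^{z/\alpha}N_\lambda(\omega+z)+\lambda^{z/\alpha}I(\omega+z+\alpha).
\]
Dropping the negative term gives $G_\lambda(k\alpha)\le C_ke^{-a}$ for $k\ge1$, by induction. By log-convexity, $G_\lambda\le C_ke^{-a}$ on $[\alpha,k\alpha]$. For $0<z\le\alpha$, H\"older's inequality and $\lambda N_\lambda(\omega+\alpha)\le\beta(\omega+\alpha)M(\lambda)$ give
\[
\lambda^{z/\alpha}N_\lambda(\omega+z)\le N_\lambda(\omega)^{1-z/\alpha}\bigl(\lambda N_\lambda(\omega+\alpha)\bigr)^{z/\alpha}\le Ce^{-a}.
\]
Hence $\kappa(\omega+z)G_\lambda(z)\le Ce^{-a}$, which proves the first bound. Cauchy's estimate gives the second. Finally, let $p:=\min(\omega,z/2)$. Then $u\le e^{px}$, so~\eqref{eq:Q} yields $\lambda^{z/\alpha}N_\lambda(\omega+z)\le C\lambda^{p/\alpha}G_\lambda(z-p)$.
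\end{proof}

We next show that absorption at time $s$ takes place near $x=(a+\log s)/\omega$. Fix
\[\delta:=\tfrac12\min\bigl(\omega-q_0,\ \omega^2/(\alpha+\omega)\bigr),\]
so that $\delta\le\omega/2$ and $\delta/\omega<(\omega-\delta)/\alpha$. For integers $j\ge0$, let
\[
\cB_j:=\RR\times[e^j-1,e^{j+1}-1),\qquad h_j:=\frac{j+a}\omega,\qquad\rho_j:=j+a+2 .
\]

\begin{lemma}\label{lem:loc}
For every $j\ge0$, we have $\displaystyle\int_{\cB_j}e^{\delta|x-h_j|}\,\dd\sn\le Ce^{-a}\rho_j^4$.
\end{lemma}
\begin{proof}
Take $\lambda:=e^{-j}$ and $z:=\alpha/\rho_j$. Then $\lambda s\le e$ on $\cB_j$, and both $\lambda^{-z/\alpha}$ and $e^{zh_j}$ are bounded. Lemma~\ref{lem:G} gives $U_\lambda(\omega+z)\le Ce^{-a}\rho_j^2$. Use this for $x<h_j$, and $u\le1$ for $x\ge h_j$. For $0\le\delta'\le\delta$ we obtain
\begin{equation}\label{eq:Ub}
U_\lambda(\omega-\delta')\le Ce^{j-(\omega-\delta')h_j}+e^{(\delta'+z)h_j}U_\lambda(\omega+z)\le Ce^{-a}\rho_j^2e^{\delta'h_j}.
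\end{equation}
Since $N_\lambda\le\beta U_\lambda$, it follows that $\int_{\cB_j}e^{\delta(x-h_j)}\dd\sn\le Ce^{-a}\rho_j^2$.

For the other side, we claim that
\[u(x,s)\le C\rho_j^2e^{\delta(x-h_j)}\qquad\text{on }\cB_j .\]
This is clear if $x\ge h_j$. For $j=0$ it follows from $u\le e^{\omega x-a}$. Let now $j\ge1$ and $x<h_j$. If $se^{\alpha x}\ge t_1$, then~\eqref{eq:point} with $q=\omega+z$ gives $u(x,s)\le C\rho_j^2e^{\omega(x-h_j)}$. Otherwise $x\le C-j/\alpha$, and we use $u\le e^{\omega x-a}$ together with
\[\omega x-a-\delta(x-h_j)\le(\omega-\delta)x+\delta j/\omega\le C.\]
This proves the claim. By~\eqref{eq:Q} and~\eqref{eq:Ub},
$\int_{\cB_j}e^{-\delta(x-h_j)}\dd\sn\le C\rho_j^2\,U_\lambda(\omega)\le Ce^{-a}\rho_j^4$.
\end{proof}

The two conservation laws now combine into a differential equation for the mass.

\begin{proposition}\label{pro:mass}
There is $K(f)\in(0,\infty)$ such that
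\[M(\lambda)\sim K(f)\,\bigl(\log(1/\lambda)\bigr)^{-\gamma}\qquad\text{as }\lambda\to0^+ .\]
Moreover $K(f)\to0$ as $\sup f\to0$.
\end{proposition}
\begin{proof}
Write $\lambda=e^{-r}$, $\mu(r):=M(e^{-r})$ and $L:=\log(r+a+2)$. On $\cB_j$ we have
\[
\Bigl|x-\frac{a+\log(1+s)}\omega\Bigr|\le C\log\rho_j+C\rho_j^{-6}e^{\delta|x-h_j|}\qquad\text{and}\qquad e^{-\lambda s}\log\rho_j\le CL .
\]
Sum over $j$, using Lemma~\ref{lem:loc} and the bound on the total mass of $\sn$. Then~\eqref{eq:law2} becomes
\[
\frac r\alpha\,\mu(r)=\frac1\omega\int\bigl(a+\log(1+s)\bigr)e^{-\lambda s}\,\dd\sn+O(e^{-a}L).
\]
Next, uniformly in $r\ge0$ and $s>0$,
\[
e^{-\lambda s}\log(1+s)=\int_0^r\bigl(e^{-\lambda s}-e^{-se^{-r'}}\bigr)\dd r'+O(1).
\]
To see this, use $\int_y^\infty e^{-t}t^{-1}\dd t=\log^+(1/y)+O(1)$, and treat the ranges $s\le1$, $1\le s\le1/\lambda$ and $s\ge1/\lambda$ separately. By~\eqref{eq:law1}, the $\sn$-integral of the right-hand side is $\int_0^r(\mu(r')-\mu(r))\dd r'+O(e^{-a})$. Put
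\[J(r):=aI(\omega+\alpha)+\int_0^r\mu(r')\dd r',\qquad\varrho:=r+(1-\gamma)a .\]
We have obtained $(\omega r/\alpha+r+a)\mu(r)=J(r)+O(e^{-a}L)$, that is
\[
\varrho\,J'(r)=(1-\gamma)J(r)+O\bigl(e^{-a}\log(\varrho+2)\bigr).
\]
The derivative of $\varrho^{\gamma-1}J$ is thus $O(e^{-a}\varrho^{\gamma-2}\log(\varrho+2))$, which is integrable at infinity. Hence there is $K_0\ge0$ such that, whenever $\varrho\ge1$,
\begin{equation}\label{eq:J}
J(r)=K_0\varrho^{1-\gamma}+O\bigl(e^{-a}\log(\varrho+2)\bigr).
\end{equation}
Going back to the differential equation, $r^\gamma\mu(r)\to K(f):=(1-\gamma)K_0$.

For large $a$, we may take $r=0$ in~\eqref{eq:J}:
\[
K_0\bigl((1-\gamma)a\bigr)^{1-\gamma}=aI(\omega+\alpha)+O(e^{-a}\log a).
\]
This shows that $K(f)\le Ca^\gamma e^{-a}$. It also shows that $K(f)>0$ when $u_0=e^{-a}\II_{[0,\infty)}$ with $a$ large, since then $I(\omega+\alpha)=e^{-a}/(\alpha+\omega)$. Any admissible $u_0$ dominates $e^{-a}\II_{[x_1,\infty)}$ for some $x_1\ge0$ and all large $a$. Now $K(f)$ increases with $f$, and~\eqref{eq:scal} gives $K(f(\cdot-x_1))=e^{-(\alpha+\omega)x_1}K(f)$. So $K(f)>0$ in all cases.
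\end{proof}

\subsection{Convergence of the front}
From now on $f$ is fixed, $a=0$ and $K:=K(f)$. For large $T$, let
\[
R:=\log T,\qquad h:=\frac{R+(1+\gamma)\log R}\omega,\qquad v_T(x,s):=u(h+x,Ts).
\]
We use the weights $\varphi(s):=e^{-\lambda_1s}-e^{-\lambda_2s}$, where $0<\lambda_1<\lambda_2$, and write $\cL_\varphi$ for $\cL_{\varphi(s)\dd s}$. The first step is to compute the rate of absorption at times of order $T$.

\begin{lemma}\label{lem:flux}
As $T\to\infty$, $\ \cL_\varphi Qv_T(\omega)\to\gamma K\log(\lambda_2/\lambda_1)=\gamma K\int_0^\infty\varphi(s)s^{-1}\dd s$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:G} and Proposition~\ref{pro:mass}, Lemma~\ref{lem:BM} applies to $G_\lambda/M(\lambda)$ as $\lambda\to0^+$. So $G_\lambda'(\alpha)=(c_*+o(1))M(\lambda)$. Subtract~\eqref{eq:law2} at $\lambda_2/T$ from~\eqref{eq:law2} at $\lambda_1/T$. By~\eqref{eq:law1}, $M(\lambda_1/T)-M(\lambda_2/T)=-\int\varphi(s/T)\dd\sn$, and we find
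\begin{equation}\label{eq:diff}
\int\Bigl(x+\frac R\alpha\Bigr)\varphi(s/T)\,\dd\sn=\frac K\alpha R^{-\gamma}\bigl(\log(\lambda_2/\lambda_1)+o(1)\bigr).
\end{equation}
On $\cB_j$ we have $\varphi(s/T)\le Ce^{-|j-R|}$. Since $\delta\le\omega/2$, Lemma~\ref{lem:loc} gives
\[\int e^{\delta|x-R/\omega|}\varphi(s/T)\,\dd\sn\le C\sum_{j\ge0}e^{-|j-R|/2}(j+2)^4\le CR^4.\]
Hence $\int|x-R/\omega|\varphi(s/T)\dd\sn\le\sqrt R\int\varphi(s/T)\dd\sn+o(1/R)$. We may thus replace $x$ by $R/\omega$ in~\eqref{eq:diff}, which yields
$\int\varphi(s/T)\dd\sn\sim\gamma KR^{-1-\gamma}\log(\lambda_2/\lambda_1)$.
To finish, note that $\cL_\varphi Qv_T(\omega)=R^{1+\gamma}\int\varphi(s/T)\dd\sn$.
\end{proof}

\begin{proposition}\label{pro:front}
Locally uniformly in $(x,s)\in\RR\times(0,\infty)$,
\[\lim_{T\to\infty}v_T(x,s)=V\Bigl(\frac{2\gamma K}{\sigma^2}\,\frac{e^{\omega x}}s\Bigr).\]
Moreover $V$ is not identically zero.
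\end{proposition}
\begin{proof}
Let $q\in[q_0,\omega)$. By Lemma~\ref{lem:G}, $\lambda U_\lambda(q+\alpha)=\lambda^{(\omega-q)/\alpha}G_\lambda(\alpha+q-\omega)$ is bounded in $\lambda\le1$. Subtracting~\eqref{eq:star} at $\lambda_2/T$ from~\eqref{eq:star} at $\lambda_1/T$, we get
\begin{equation}\label{eq:quasi}
\kappa(q)\cL_\varphi v_T(q)-\cL_\varphi Qv_T(q)=O(e^{qh}/T)\longrightarrow0 .
\end{equation}
By Lemmas~\ref{lem:flux} and~\ref{lem:comp}(i), $\cL_\varphi v_T(q)$ is bounded as $T\to\infty$.

We claim that, for $s$ in a compact subset of $(0,\infty)$ and all large $T$,
\begin{equation}\label{eq:tight}
v_T(x,s)\le Ce^{\delta x},\qquad x\in\RR .
\end{equation}
Only $x<0$ matters. If $Tse^{\alpha(h+x)}\ge t_1$, the claim follows from~\eqref{eq:point} with $q=q_0\ge\delta$. Otherwise $h+x\le C-R/\alpha$. In that case we use $v_T\le e^{\omega(h+x)}$ and
\[\omega(h+x)-\delta x\le C-(\omega-\delta)R/\alpha+\delta h\le C .\]

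By Lemma~\ref{lem:harnack}, the function $(s,t)\mapsto t^{-c}v_T(\alpha^{-1}\log(t/s),s)$ is non-increasing in each variable on $\{t\ge t_0T^{-1}e^{-\alpha h}\}$. These sets exhaust $(0,\infty)^2$. So every sequence $T_n\to\infty$ has a subsequence along which $v_T\to v$ a.e. By~\eqref{eq:quasi} and Lemma~\ref{lem:comp}(ii), $\kappa\,\cL_\varphi v=\cL_\varphi Qv<\infty$ on $(q_0,\omega)$, for every $\varphi$. The Laplace transform in $s$ is injective. Hence, for a.e.\ $s$,
\[\kappa\,\cL[v(\cdot,s)]=\cL Q[v(\cdot,s)]<\infty\qquad\text{on }(q_0,\omega),\]
first at rational points and then everywhere by continuity.

Let now $\psi\ge0$ be continuous with compact support in $(0,\infty)$. Since $\psi\le C\varphi$, it follows from~\eqref{eq:tight} and~\eqref{eq:Q} that $\cL_\psi Qv_T(\omega+\delta/2)$ is bounded. By Lemma~\ref{lem:comp}(ii), $\cL_\psi Qv(\omega+\delta/2)<\infty$ and $\cL_\psi Qv_T(\omega)\to\cL_\psi Qv(\omega)$ along the subsequence. On the other hand, Lemma~\ref{lem:flux} with $\lambda_2=\lambda_1+1$ says that the Laplace transforms of the measures $(1-e^{-s})\cL Q[v_T(\cdot,s)](\omega)\dd s$ converge to that of $\gamma K(1-e^{-s})s^{-1}\dd s$. By the extended continuity theorem \cite[XIII.1]{Fel}, $\cL_\psi Qv_T(\omega)\to\gamma K\int\psi(s)s^{-1}\dd s$. Therefore, for a.e.\ $s$,
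\[\cL Q[v(\cdot,s)](\omega)=\gamma K/s\qquad\text{and}\qquad\cL Q[v(\cdot,s)](\omega+\delta/2)<\infty .\]
Proposition~\ref{pro:liou} identifies $v$ with the announced limit, and $v\ne0$ because $K>0$. This limit is continuous, so the monotonicity in $(s,t)$ makes the convergence locally uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $V\ne0$, we have $\PP(D=0)<1$. Hence $\{D>0\}=S$ almost surely.

Let $F\colon(0,\infty)\to[0,\infty]$ be non-decreasing and nonzero, and suppose first that it vanishes on $(0,1)$. Put $f(x):=F(e^x)$. By~\eqref{eq:scal},
\[1-\EE\bigl[e^{-\langle\mathcal E_t,F\rangle}\bigr]=u(-\log\ell_t,T),\qquad T:=t\ell_t^\alpha .\]
Here $R\sim\gamma\log t$, so that
$e^{\omega(-\log\ell_t-h)}=(t\ell_t^{\alpha+\omega}R^{1+\gamma})^{-1}\to\gamma^{-1-\gamma}$.
By Proposition~\ref{pro:front},
\begin{equation}\label{eq:lap}
\EE\bigl[e^{-\langle\mathcal E_t,F\rangle}\bigr]\longrightarrow\EE\bigl[e^{-\mathcal C(F)D}\bigr],\qquad\mathcal C(F):=\frac{2\gamma^{-\gamma}}{\sigma^2}K(f).
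\end{equation}
Replacing $\ell_t$ by $\ell_t/z$ extends~\eqref{eq:lap} to all non-decreasing $F$ that vanish near $0$, with
\begin{equation}\label{eq:hom}
\mathcal C(F(z\,\cdot))=z^{\alpha+\omega}\mathcal C(F),\qquad z>0 .
\end{equation}
Taking $F=\infty\cdot\II_{(1,\infty)}$ and $C_1:=\mathcal C(F)$ proves (i).

To obtain joint convergence, condition on $\cG_n$ and keep only the progenies of finitely many cells of generation $n$. When $F$ vanishes on $(0,1)$, such a cell $\su$ contributes the factor
\[1-u\bigl(\log\chi_\su-\log\ell_t,(t-b_\su)\ell_t^\alpha\bigr)\longrightarrow1-V(\mathcal C(F)\chi_\su^\omega).\]
The same limit holds for general $F$, by scaling. Therefore
\[
\limsup_{t\to\infty}\EE\bigl[e^{-\langle\mathcal E_t,F\rangle}\bigm|\cG_n\bigr]\le\prod_{|\su|=n}\bigl(1-V(\mathcal C(F)\chi_\su^\omega)\bigr)=\EE\bigl[e^{-\mathcal C(F)D}\bigm|\cG_n\bigr].
\]
The expectations converge by~\eqref{eq:lap}, so the conditional expectations converge in $L^1$. As $n$ is arbitrary, $\EE[Ze^{-\langle\mathcal E_t,F\rangle}]\to\EE[Ze^{-\mathcal C(F)D}]$ for every bounded functional $Z$ of the cell system.

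Apply this to $F=\sum_{i\le k}\theta_i\II_{(z_i,\infty)}$ with $\theta_i\geq0$. By Proposition~\ref{pro:mass} and~\eqref{eq:hom}, $\mathcal C(F)\to0$ as the $\theta_i$ tend to $0$. Hence the numbers of atoms above $z_1,\dots,z_k$ converge in law to finite limits, jointly with $D$. So $(D,\mathcal E_t)$ converges in law to some $(D,\mathcal E)$ with $\EE[e^{-\langle\mathcal E,F\rangle}\mid D]=e^{-\mathcal C(F)D}$. By~\eqref{eq:hom}, $\mathcal E$ is the dilation by $D^{1/(\alpha+\omega)}$ of an independent point process $\mathcal E^\circ$ with Laplace functional $e^{-\mathcal C(F)}$.

Again by~\eqref{eq:hom}, $\mathcal E^\circ$ is strictly stable: if $z^{\alpha+\omega}+z'^{\,\alpha+\omega}=1$, the superposition of two independent copies dilated by $z$ and $z'$ has the law of $\mathcal E^\circ$. Every such point process is a Poisson process with intensity proportional to $z^{-\alpha-\omega-1}\dd z$, whose atoms are multiplied by i.i.d.\ clusters; see~\cite{DMZ}, or~\cite{Mai} after taking logarithms. The largest atom of $\mathcal E^\circ$ has distribution function $\exp(-C_1z^{-\alpha-\omega})$. Normalizing each cluster by its own largest atom gives (ii).
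\end{proof}

\section{Beyond the critical growth rate}\label{sec:expl}
\subsection{Asymptotic behavior of the explosion time}
We now consider the $\eps$-system for small $\eps>0$. Its cumulant is positive, which is the explosive regime of~\cite{BS}. We define its explosion time as the time at which the sizes blow up:
\[
\zeta_\eps:=\inf\{t\ge0\colon\text{the sizes attained by the cells during $[0,t]$ are unbounded}\}.
\]

\begin{theorem}\label{thm:expl}
Suppose~\eqref{eq:C} and $\alpha>0$. There is a constant $C_2\in(0,\infty)$ such that, for every $t>0$,
\[
\lim_{\eps\to0^+}\PP\Bigl(\zeta_\eps\le t\,\exp\Bigl(\frac{\alpha\pi\sigma}{\sqrt{2\omega\eps}}\Bigr)\Bigr)=1-\EE\bigl[\exp(-C_2Dt^{\omega/\alpha})\bigr].
\]
\end{theorem}

We work in case (B) with $\lambda=1$, and drop $\lambda$ from the notation. Let $w_\eps(y):=u(y,1)$. This function is non-decreasing and $u(x,s)=w_\eps(x+\alpha^{-1}\log s)$. Hence
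\[
\PP(\zeta_\eps<e^{\alpha y})\le w_\eps(y)\le\PP(\zeta_\eps\le e^{\alpha y}),\qquad
U(q)=\Gamma(1+q/\alpha)\cL w_\eps(q),\qquad N(q)=\Gamma(1+q/\alpha)\cL Qw_\eps(q).
\]
Equation~\eqref{eq:star} becomes
\begin{equation}\label{eq:star2}
U(q+\alpha)=\kappa_\eps(q)U(q)-N(q).
\end{equation}

\subsection{On early explosions}
We first check that the transforms at $q>\omega$ do not feel the nonlinearity.

\begin{lemma}\label{lem:early}
For small $\eps>0$, $w_\eps$ is not identically zero. As $\eps\to0^+$, $U(q)\to0$ locally uniformly in $q\ge q_0$, and $N(q)=o(U(q))$ for every $q>\omega$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:apriori} with $h=0$ gives $w_\eps(y)\le C_qe^{qy}$ for every $q\ge q_0$, uniformly in $\eps$. With $q=\omega$ and $e^{\alpha h}=1/\eps$, it gives $w_\eps(y)\le e^{\omega(y+1)}\eps^{\omega/\alpha}\to0$. So $U\to0$ by dominated convergence.

For small $\eps\ge0$, the function $m_\eps$ has a minimum at some $p_\eps\in(q_0,q_1)$, with $p_0=\omega$. By the many-to-one formula, for $0<k<k'$,
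\begin{equation}\label{eq:mto}
\EE\,\#\{\su\colon|\su|=n,\ \log\chi_\su\ge k\}\ge m_\eps(p_\eps)^n\,e^{-p_\eps k'}\,\PP(k\le S_n\le k'),
\end{equation}
where $(S_n)$ is a centered random walk with finite, positive variance.

If $\eps>0$ then $m_\eps(p_\eps)>1$. Take $k=1$ and $k'=\sqrt n$. By the central limit theorem, the mean in~\eqref{eq:mto} exceeds $1$ for large $n$. It still does if we only count cells born before some large time $L$. Repeating this selection from each selected cell, with time rescaled according to~\eqref{eq:scal}, defines a supercritical Galton--Watson process. On its survival, the sizes are unbounded before time $L\sum_{j\ge0}e^{-\alpha j}$. Thus $w_\eps\ne0$.

Now fix $\omega<p<q'<q$, and apply~\eqref{eq:mto} with $\eps=0$. Take the interval $[\sqrt n+1,(1+\eta)\sqrt n]$, where $\eta>0$ and $(1+\eta)\omega<p$. We find $n$, $k:=\sqrt n$ and an integer $L$ such that
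\[
Z:=L\wedge\#\{\su\colon|\su|=n,\ \log\chi_\su\ge k+1,\ b_\su\le L\}\qquad\text{satisfies}\qquad\EE Z\ge2e^{-pk}.
\]
Adding the drift $\eps$ to the L\'evy process of each cell increases the birth sizes and decreases the birth times. So the same bound holds for every $\eps$. Choose $y_0$ with $e^{\alpha y_0}(1-e^{-\alpha})\ge L$. For $y\ge y_0$, each cell counted in $Z$ causes an explosion by time $e^{\alpha y}$ with probability at least $w_\eps(y+k)$, independently of the others. Writing $\bar w:=w_\eps\wedge L^{-1}$, we get
\[
w_\eps(y)\ge\EE\bigl[1-(1-\bar w(y+k))^Z\bigr]\ge\tfrac12\EE[Z]\,\bar w(y+k)\ge e^{-pk}\bar w(y+k).
\]
Hence $\bar w(y)\ge e^{-pk}\bar w(y+k)$. By iteration and monotonicity, $w_\eps(y)\le Ce^{py}w_\eps(y_0)$ for $y\ge y_0$. Since $w_\eps(y_0)\le C\cL w_\eps(q)$, splitting the integral at $y_0$ gives $\cL w_\eps(q')\le C\cL w_\eps(q)$, uniformly in $\eps$.

Finally, for any $y_1$, splitting at $y_1$ gives
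\[
\cL Qw_\eps(q)\le w_\eps(y_1)\beta(q)\cL w_\eps(q)+e^{-(q-q')y_1}\beta(q')\cL w_\eps(q').
\]
Divide by $\cL w_\eps(q)$, let $\eps\to0^+$ and then let $y_1\to\infty$.
\end{proof}

\subsection{The complex root}
Near $\omega$ we may write $\kappa(q)/q=\sigma^2g(q)^2/(2\omega)$, where $g$ is holomorphic, real on the real axis, and satisfies $g(\omega)=0$ and $g'(\omega)=1$. So $\kappa_\eps$ vanishes at
\[
q_\eps:=g^{-1}\bigl(i\sqrt{2\omega\eps}/\sigma\bigr)=:\omega_\eps+i\theta,\qquad\omega_\eps=\omega+O(\eps),\quad\theta=\frac{\sqrt{2\omega\eps}}\sigma\bigl(1+O(\eps)\bigr).
\]
Moreover $|\kappa_\eps'(q_\eps)|\sim\sigma^2\theta$ and $\kappa_\eps(\omega_\eps)\sim\sigma^2\theta^2/2$.

\begin{proof}[Proof of Theorem~\ref{thm:expl}]
All limits are taken as $\eps\to0^+$. By~\eqref{eq:star2} and Lemma~\ref{lem:early}, Lemma~\ref{lem:BM} applies to $U(\omega+\cdot)/U(\omega+\alpha)$. With $M:=U(\omega_\eps+\alpha)$, this gives
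\begin{equation}\label{eq:bulk}
U(q_\eps+\alpha)=Me^{i\theta c_*+o(\theta)},\qquad U'(q_\eps+\alpha)=O(M),\qquad U(q+\alpha)=O(M)\ \text{ for each }q\ge q_0 .
\end{equation}
At the root, \eqref{eq:star2} reads
\begin{equation}\label{eq:root}
U(q_\eps+\alpha)=-N(q_\eps).
\end{equation}
In particular $0<M\le(1+o(1))N(\omega_\eps)$. Define $H$ by $N(\omega_\eps)=e^{-\omega_\eps H}$. Since $N\le\beta U\to0$, we have $H\to\infty$.

\smallskip\noindent\emph{The shape of the front.}
Let $v_\eps:=w_\eps(H+\cdot)$ and
\[\mathcal N_\eps(q):=e^{qH}N(q)=\Gamma(1+q/\alpha)\cL Qv_\eps(q),\]
so that $\mathcal N_\eps(\omega_\eps)=1$. For $q\in[q_0,\omega)$, \eqref{eq:star2} and~\eqref{eq:bulk} give
\[\kappa_\eps(q)\cL v_\eps(q)-\cL Qv_\eps(q)=O\bigl(e^{(q-\omega_\eps)H}\bigr)\longrightarrow0 .\]
We apply Lemma~\ref{lem:comp} with a Dirac mass for $\nu$. By part (i), $\cL v_\eps(q_0)$ is bounded, and so $v_\eps(x)\le Ce^{q_0x}$ by monotonicity. By~\eqref{eq:Q}, $\cL Qv_\eps(2q_0)$ is bounded, and $2q_0>\omega$. By Helly's theorem and part (ii), $v_\eps$ has limit points, and each of them satisfies the hypotheses of Proposition~\ref{pro:liou} with $\cL Qv(\omega)=1/\Gamma(1+\omega/\alpha)$. Consequently
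\begin{equation}\label{eq:shape}
w_\eps(H+x)\longrightarrow V(Ae^{\omega x}),\qquad A:=\frac2{\sigma^2\,\Gamma(1+\omega/\alpha)},
\end{equation}
locally uniformly in $x$. Also, $\mathcal N_\eps$ converges uniformly on a complex neighborhood of $\omega$. Let $c_1\in\RR$ be the limit of $\mathcal N_\eps'(\omega_\eps)$. Then
\begin{equation}\label{eq:N}
N(q_\eps)=e^{-\omega_\eps H}e^{-i\theta H+i\theta c_1+o(\theta)},\qquad|N'(q_\eps)|\sim He^{-\omega_\eps H}.
\end{equation}

\smallskip\noindent\emph{The position of the front.}
Insert~\eqref{eq:bulk} and~\eqref{eq:N} in~\eqref{eq:root}. Comparing moduli and arguments, we obtain $M\sim e^{-\omega_\eps H}$ and
\begin{equation}\label{eq:quant}
\theta\bigl(H+c_*-c_1+o(1)\bigr)\in\pi+2\pi\mathbb Z .
\end{equation}
The left-hand side is eventually positive. It remains to exclude the values $3\pi,5\pi,\dots$, and we do so by positivity. Differentiating~\eqref{eq:star2} at $q_\eps$, and evaluating it at $\omega_\eps$, gives
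\[
|U(q_\eps)|=\frac{|U'(q_\eps+\alpha)+N'(q_\eps)|}{|\kappa_\eps'(q_\eps)|}\sim\frac{HM}{\sigma^2\theta},\qquad
U(\omega_\eps)=\frac{M+N(\omega_\eps)}{\kappa_\eps(\omega_\eps)}\sim\frac{4M}{\sigma^2\theta^2}.
\]
But $U$ is the Laplace transform of a positive measure, so $|U(q_\eps)|\le U(\omega_\eps)$. Hence $\limsup\theta H\le4<3\pi$, and the left-hand side of~\eqref{eq:quant} equals $\pi$ for small $\eps$. Therefore
\[
H=\frac\pi\theta+c_1-c_*+o(1)=\frac{\pi\sigma}{\sqrt{2\omega\eps}}+c_1-c_*+o(1).
\]
Together with~\eqref{eq:shape}, this proves the theorem with $C_2:=Ae^{\omega(c_*-c_1)}$.
\end{proof}

\end{document}
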